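\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\let\Re=\undefined
\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined
\DeclareMathOperator{\Im}{Im}
\def\ge{\geqslant}
\def\le{\leqslant}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}

\begin{document}
\title{Steklov's conjecture after a small correction of the measure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an analog of Menshov's correction theorem for orthogonal polynomials. Every a.e.\ positive weight can be changed on a set of arbitrarily small measure so that Szeg\H{o} asymptotics holds uniformly on the unit circle and Steklov's bound holds with an almost optimal constant. For upper semicontinuous weights, the optimal constant is attained by adding a singular measure.
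\end{abstract}
\maketitle

\section{Introduction}

Let $\sigma$ be a finite positive measure with infinite support on the unit circle $\T=\partial\D$, and let $\sigma'$ be its density with respect to the normalized Lebesgue measure $m$. We denote the monic orthogonal polynomials by $\Phi_n$ and the orthonormal ones by $\phi_n=\Phi_n/\|\Phi_n\|_{L^2(\sigma)}$. With $\phi_n^*(z)=z^n\overline{\phi_n(1/\bar z)}$, the Szeg\H{o} recurrence reads
\begin{equation}\label{rec}
\phi_{n+1}^*=\frac{\phi_n^*-\gamma_nz\phi_n}{(1-|\gamma_n|^2)^{1/2}},\qquad \Phi_{n+1}^*=\Phi_n^*-\gamma_nz\Phi_n,\qquad \phi_0=\sigma(\T)^{-1/2}.
\end{equation}
The mass $\sigma(\T)>0$ and the Schur parameters $\gamma_n\in\D$ can be prescribed arbitrarily, and they determine $\sigma$. The parameters are real exactly when $\sigma$ is invariant under $z\mapsto\bar z$. The polynomial $\phi_n^*$ has no zeros in $\overline\D$, and the weights $u_n=|\phi_n|^{-2}$ satisfy
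\begin{equation}\label{bs}
u_n\,dm\to d\sigma\quad\text{weakly},\qquad \int_\T\ln u_n\,dm=\ln\sigma(\T)+\sum_{j<n}\ln(1-|\gamma_j|^2).
\end{equation}
If $\ln\sigma'\in L^1(m)$, which is equivalent to $\{\gamma_n\}\in\ell^2$, let $\Pi$ be the outer function with $|\Pi|^{-2}=\sigma'$ and $\Pi(0)>0$. Then $\phi_n^*/\Pi\to1$ in $L^2(m)$. All these facts can be found in \cite{sim}.

By \eqref{bs}, the polynomials $\phi_n$ can be uniformly bounded on $\T$ only if
\begin{equation}\label{st}
\sigma'\ge\delta>0\quad\text{a.e.},
\end{equation}
and the bound is at least $(\operatorname{ess\,inf}\sigma')^{-1/2}$. Steklov \cite{ste}, who worked on an interval, conjectured that such a positivity condition is also sufficient for boundedness (see the survey \cite{sue}). Rakhmanov \cite{rakh} disproved this, and Ambroladze \cite{amb} showed that continuity of the weight does not help. Over the probability measures that satisfy \eqref{st} with a given $\delta<1$, the supremum of $\|\phi_n\|_\infty$ is of order $\sqrt n$ \cite{adt}. Recently, Denisov \cite{den} found a positive continuous weight for which $\{\phi_n^*(z)\}$ diverges at every $z\in\T$. The classical theorems that give uniform convergence require regularity of the weight, such as a Dini--Lipschitz condition \cite[Theorem 12.1.3]{sz} or Baxter's condition, which is equivalent to $\{\gamma_n\}\in\ell^1$ \cite[Chapter 5]{sim}.

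For Fourier series, divergence can always be removed. By Menshov's theorem \cite{men}, every measurable function that is finite a.e.\ coincides, outside a set of arbitrarily small measure, with the sum of a uniformly convergent Fourier series (see \cite{kis,ol} for later developments). We ask whether the failure of Steklov's conjecture can be removed in the same way, and whether it can be removed without touching the density at all. We know of no earlier answer to either question. The closest result of this kind is Totik's theorem \cite{tot} that every measure with support $\T$ is equivalent to one with $\gamma_n\to0$. That theorem neither preserves the density nor bounds the polynomials. Our main results are the following two theorems.

\begin{theorem}\label{th1}
Let $w$ be measurable, $0<w<\infty$ a.e.\ on $\T$, and let $\epsilon>0$. There is a positive continuous weight $W$ such that
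\[
m\{W\ne w\}<\epsilon
\]
and, for the measure $W\,dm$, we have $\phi_n^*\to\Pi$ uniformly on $\overline\D$. If $w\ge w_0$ a.e., where $w_0\ge0$ is continuous, then $W$ can be chosen so that, in addition,
\begin{equation}\label{b1}
w_0(z)|\phi_n(z)|^2\le1+\epsilon,\qquad z\in\T,\quad n\ge0.
\end{equation}
In particular, $w\ge\delta$ gives $\sup_n\|\phi_n\|_\infty^2\le(1+\epsilon)/\delta$.
\end{theorem}

\begin{theorem}\label{th2}
Let $w:\T\to[0,\infty)$ be upper semicontinuous and positive a.e., and let $\Lambda>\int w\,dm$. There are a measure $\sigma$ without atoms and a number $n_0$ such that $\sigma(\T)=\Lambda$, $\sigma'=w$ a.e., and
\begin{equation}\label{b2}
w(z)|\phi_n(z)|^2<1,\qquad z\in\T,\quad n\ge n_0.
\end{equation}
If $\Lambda>\max w$, one can take $n_0=0$.
\end{theorem}

{\bf Remark.} Thus an upper semicontinuous weight is the density of a measure with uniformly bounded orthonormal polynomials if and only if it satisfies Steklov's condition. The singular part can have arbitrarily small mass, but by \cite{amb} it cannot be omitted in general. By \eqref{bs}, the constant $1$ in \eqref{b2} cannot be lowered, and the constant in \eqref{b1} cannot be taken below $1$ when $w=w_0$. We do not know whether Theorem \ref{th2} extends to all bounded measurable weights.\smallskip

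Both theorems carry over to Steklov's original setting. There $P_n$ denotes the orthonormal polynomials on $[-1,1]$.

\begin{theorem}\label{th3}
Let $p$ be measurable, $0<p<\infty$ a.e.\ on $[-1,1]$, and let $\epsilon>0$.

{\rm(a)} There is a weight $\tilde p$, equal to $p$ outside a set of length less than $\epsilon$, such that $\sqrt{1-x^2}\,\tilde p(x)$ extends to a positive continuous function on $[-1,1]$ and
\[
\bigl(\tilde p(\cos\theta)\sin\theta\bigr)^{1/2}P_n(\cos\theta)=\sqrt{2/\pi}\,\cos(n\theta+\vartheta(\theta))+o(1)
\]
uniformly on $[0,\pi]$, with a continuous $\vartheta$. If $p\ge\delta>0$, we can also have $\sqrt{1-x^2}\,P_n^2(x)\le2(1+\epsilon)/(\pi\delta)$ for all $n$ and $x$.

{\rm(b)} If $p:[-1,1]\to[0,\infty)$ is upper semicontinuous, there is a singular measure $\mu_s$ on $[-1,1]$ such that the polynomials of $p\,dx+d\mu_s$ satisfy
\[
\sqrt{1-x^2}\,p(x)P_n^2(x)<2/\pi,\qquad x\in[-1,1],\quad n\ge0.
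\]
If this is required only for large $n$, the mass of $\mu_s$ can be taken equal to $\epsilon$.
\end{theorem}

The bound in (b) has the form, and the constant, of Bernstein's inequality for Legendre polynomials. The Schur parameters in Theorem \ref{th1} belong to $\ell^2$. Our last result shows that this exponent cannot be improved. In particular, Theorem \ref{th1} cannot be deduced from Baxter's theorem.

\begin{theorem}\label{th4}
There is a positive continuous weight $w$ with the following property. If $\sigma'=w$ on a set of positive Lebesgue measure, then $\sum_n|\gamma_n|^q=\infty$ for every $q\in(0,2)$.
\end{theorem}

This is the counterpart of a theorem of Olevskii on Fourier coefficients, see \cite{ol}.\smallskip

{\bf Remark.} We build the measures by concatenating rotated copies of one block of Schur parameters, multiplied by suitable constants. Concatenation of rotated and sign-reversed copies of a block was used by Denisov and Rush \cite{dr} to produce growth. Blocks with small $\ell^1$ norm that act on short arcs, one arc after another, were used by Denisov \cite{den}. He showed that their contributions to $\arg\phi_n^*$ pile up logarithmically. For Theorem \ref{th1} we have to prevent exactly this effect. We give all arcs the same strength and visit them in van der Corput's order. The use of a rapidly oscillating function that has mean zero and is close to $1$ off a small set goes back to Menshov. Lemma \ref{l3} below is similar in spirit to Katznelson's construction of a singular measure with positive partial sums \cite{kat}.\smallskip

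We write $f\lesssim g$ or $f=O(g)$ if $|f|\le Cg$ with an absolute constant $C$. A function on $\T$ is called even if $f(\bar z)=f(z)$. The Wiener norm is $\|f\|_A=\sum|\widehat f(j)|$, and
\[
F_J(z)=1+2\Re\sum_{j=1}^{J-1}\Bigl(1-\frac jJ\Bigr)z^j,\qquad 0\le F_J(z)\lesssim\frac{J}{(1+J|1-z|)^2},\qquad z\in\T,
\]
is the Fej\'er kernel.

Section 2 contains the construction and the proofs of Theorems \ref{th1}--\ref{th3}. Theorem \ref{th4} is proved in Section 3. Two estimates for the Szeg\H{o} recurrence are postponed to the Appendix.

\section{Proofs of Theorems \ref{th1}, \ref{th2}, and \ref{th3}}

By a {\it string} of length $n$ we mean a mass $\Lambda>0$ together with parameters $\gamma_0,\dots,\gamma_{n-1}\in\D$. It determines $\phi_j$ and $u_j$ for $j\le n$. Let $L_j=\ln\phi_j^*$ be the branch on $\overline\D$ that is real at the origin. On $\T$ we have $u_j=e^{-2\Re L_j}$, and we put
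\[
s_j=\overline{\phi_j^*}/\phi_j^*=e^{-2i\Im L_j}.
\]
We treat two cases at once. In the {\it general case} there are no restrictions. In the {\it real case}, which is needed for Theorem \ref{th3}, all given weights are even and all strings, given or constructed, are real. Then $u_j$ is even and $s_j(\bar z)=\overline{s_j(z)}$.

Let $N\ge2$ be a power of $2$, let $r=1-1/N$, and let $\Omega_N$ be the set of $N$-th roots of unity. Put
\[
t_j=\frac{\max(N-|j|,0)}{N^2},\qquad \chi(z)=\sum_jt_jz^j=\frac{F_N(z)}N,\qquad H(z)=\frac{1+rz}{1-rz},
\]
\[
\kappa=\sum_jt_j^2,\qquad \beta(\omega)=\sum_jt_j^2\omega^{2j}=(\chi*\chi)(\omega^2)\ge0 .
\]
Then
\begin{equation}\label{elem}
\sum_jt_j=1,\qquad\frac1{2N}\le\kappa\le\frac1N,\qquad \sum_{\omega\in\Omega_N}\chi(z\bar\omega)=1,\qquad \sum_{\omega\in\Omega_N}N\beta(\omega)=\frac32 .
\end{equation}
For an integer $\nu\ge N$, a root $\omega\in\Omega_N$, and $c\in\D$, the {\it block} $(\nu,\omega,c)$ consists of the $2N$ parameters
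\[
\gamma_{\nu+j-1}=c\,\bar\omega^{j}t_j\quad\text{(general case)},\qquad
\gamma_{\nu+j-1}=\Re(c\,\bar\omega^{j})\,t_j\quad\text{(real case)},\qquad -N<j\le N.
\]
It leads from $\phi_{\nu-N}$ to $\phi_{\nu+N}$. Let $X(z)=\sum\gamma_nz^{n+1}$, where the sum is taken over the block. In the general case,
\[
X=cz^\nu\chi(z\bar\omega),\quad\text{and we put}\quad\chi_\omega=\chi(z\bar\omega),\quad H_\omega=\tfrac12H(z\bar\omega),\quad d_\omega=1+N|z-\omega| .
\]
In the real case, $X=\frac12z^\nu\bigl(c\chi(z\bar\omega)+\bar c\chi(z\omega)\bigr)$, and we put
\[
\chi_\omega=\frac{\chi(z\bar\omega)+\chi(z\omega)}2,\qquad H_\omega=\frac{H(z\bar\omega)+H(z\omega)}8,\qquad d_\omega=1+N\min(|z-\omega|,|z-\bar\omega|).
\]
In both cases $\sum_\omega\chi_\omega=1$ and $|X|\le|c|\chi_\omega\lesssim|c|d_\omega^{-2}$. Errors will be measured by
\[
\mathcal E_\omega=d_\omega^{-2}+N\beta(\omega)d_\omega^{-1}.
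\]
For fixed $z$, there are $O(D)$ roots with $d_\omega(z)\le D$. Together with \eqref{elem}, this gives
\begin{equation}\label{tail}
\sum_{\omega\in\Omega_N:\ d_\omega(z)\ge D}\mathcal E_\omega(z)\lesssim\frac1D,\qquad z\in\T,\quad D\ge1 .
\end{equation}

The following Lemma describes the effect of one block. It is proved in the Appendix.

\begin{lemma}\label{l1}
There is an absolute constant $a_0>0$ with the following property. If a string contains the block $(\nu,\omega,c)$ and $a=|c|\le a_0$, then on $\T$
\begin{gather}
|L_j-L_{\nu-N}|\lesssim a,\qquad \nu-N\le j\le\nu+N,\label{in}\\
L_{\nu+N}-L_{\nu-N}=-s_{\nu-N}X+a^2\kappa H_\omega+O(a^2\mathcal E_\omega),\label{out}\\
|\Re(L_{\nu+N}-L_{\nu-N})|\lesssim a\,\mathcal E_\omega.\label{mod}
\end{gather}
\end{lemma}

The constants do not depend on $N$ or on the preceding parameters. The term $\kappa H_\omega$ decays only like $d_\omega^{-1}$, and its sums over consecutive roots can be of order $\ln N$. A different order avoids this. For $k=\sum_{l\ge0}e_l2^l$ with $e_l\in\{0,1\}$, put
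\[
\omega_k=\exp\Bigl(2\pi i\sum_{l\ge0}e_l2^{-l-1}\Bigr).
\]
Then $\Omega_b=\{\omega_0,\dots,\omega_{b-1}\}$ whenever $b$ is a power of $2$.

\begin{lemma}\label{l2}
For $1\le K\le N$ and $z\in\T$, we have $\ \kappa\bigl|\sum_{k<K}H_{\omega_k}(z)\bigr|\lesssim1$.
\end{lemma}

\begin{proof}
Since $H(z\omega)=\overline{H(\bar z\bar\omega)}$, it suffices to show that $\sum_{k<K}H(z\bar\omega_k)=O(N)$. Write $K=\sum_{b\in B}b$, where $B$ is a set of powers of $2$. Let $k_b$ be the sum of the elements of $B$ that exceed $b$. It is a multiple of $2b$, so $\omega_{k_b+l}=\omega_{k_b}\omega_l$ for $0\le l<2b$. With $\lambda_b=\omega_{k_b}^b$, we get
\[
C_b:=\{\omega_k:\ k_b\le k<k_b+b\}=\{\omega:\ \omega^b=\lambda_b\},
\]
while $\omega_k^b=-\lambda_b$ for $k_b+b\le k<K$. Hence the arc distance between $C_b$ and $C_{b'}$ is at least $\pi/b$ whenever $b'<b$.

Let $\delta_b\le\pi/b$ be the arc distance from $z$ to $C_b$. We will use the inequality
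\begin{equation}\label{geo}
|1-\rho\zeta|\ge\max\bigl(1-\rho,\ |1-\zeta|/2\bigr),\qquad 0\le\rho\le1,\quad\zeta\in\T.
\end{equation}
Since $1-r^b\ge b/(2N)$, expanding $H$ in a power series gives
\[
\Bigl|\sum_{\omega\in C_b}H(z\bar\omega)\Bigr|=b\,\Bigl|\frac{1+\bar\lambda_br^bz^b}{1-\bar\lambda_br^bz^b}\Bigr|\lesssim\frac N{1+N\delta_b}.
\]
If $b'<b$ and $N\delta_b,N\delta_{b'}<2^l$, then $\pi/b<2^{l+1}/N$, so $N2^{-l}<b\le N$. Therefore at most $l+1$ elements of $B$ satisfy $N\delta_b<2^l$. It follows that $\sum_{b\in B}(1+N\delta_b)^{-1}\lesssim\sum_{l\ge0}(l+1)2^{-l}\lesssim1$.
\end{proof}

The next Lemma brings $u_n$ down to a barrier on most of the circle without ever crossing it.

\begin{lemma}\label{l3}
Let $v$ be positive and continuous, and let $\eta\in(0,1)$. Every string of length $n$ with $u_n>v$ on $\T$ can be extended to a length $n'\ge n$, by parameters of modulus less than $\eta$, so that
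\[
u_j>v\ \text{ on }\T\quad(n\le j\le n'),\qquad m\{u_{n'}\ge e^\eta v\}<\eta .
\]
\end{lemma}

\begin{proof}
Put $g_j=\ln(u_j/v)=-2\Re L_j-\ln v$. Fix $\tau>0$ with $\tau<\min g_n$ and $4\tau\le\eta$. Let $a\in(0,\min(a_0,\eta))$ be a small number that depends only on $\tau$ and $\eta$ and is specified below.

Suppose that we have reached a length $k$ with $g_k>\tau$ on $\T$, as is the case for $k=n$. If $m\{g_k\ge\eta\}<\eta$, we stop. Otherwise, choose $h>0$ such that $|g_k(z)-g_k(z')|<\tau$ for $|z-z'|\le h$, and take a large $N>\pi/h$. Call $\omega\in\Omega_N$ active if $g_k(\omega)\ge3\tau$. In the real case, $\omega$ and $\bar\omega$ are active simultaneously. Append one block with $c=a$ for each active root, in any order and with $\nu=k+N,k+3N,\dots$. Let $k'$ be the new length. By \eqref{in}, \eqref{mod}, and \eqref{tail},
\[
|g_j-g_k|\le Ca,\qquad k\le j\le k',
\]
with an absolute constant $C$. We fix $a$ so that $Ca<\tau$. Then $g_j>0$ on $\T$ for $k\le j\le k'$.

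Let us check that $g_{k'}>\tau$. This is clear at the points where $g_k\ge2\tau$. If $g_k(z)<2\tau$, then $d_\omega(z)\ge Nh$ for every active $\omega$. By \eqref{mod} and \eqref{tail}, we get $|g_{k'}(z)-g_k(z)|\lesssim(Nh)^{-1}$. This is less than $\min g_k-\tau$ if $N$ is large. So the step can be repeated with the same $a$.

Finally, a root nearest to a point of $\{g_k\ge\eta\}$ is active, so there are at least $\eta N$ active roots. The sum of $|\gamma_j|^2$ over a block equals $a^2\kappa$ in the general case and $a^2(\kappa+\beta(\omega))/2$ in the real case. By \eqref{bs} and \eqref{elem},
\[
\int g_{k'}\,dm\le\int g_k\,dm-\frac{\eta a^2}4 .
\]
These integrals are positive, so the process stops after finitely many steps.
\end{proof}

Lemma \ref{l3} gives no control of $\Im L_j$. The next Lemma changes the whole function $L_j$ only slightly and still reduces the error on most of the circle.

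\begin{lemma}\label{l4}
There is an absolute constant $a_*>0$ with the following property. Let $v$ be positive and continuous, and let $0<a<a_*$. Every string of length $n$ can be extended to a length $n'>n$, by parameters of modulus at most $a$, so that
\begin{equation}\label{small}
\|L_j-L_n\|_\infty\lesssim a^{2/3},\qquad n\le j\le n',
\end{equation}
and, for all $z$ outside a set of measure $O(a^{1/12})$,
\begin{equation}\label{gain}
\Bigl|\ln\frac{v(z)}{u_n(z)}\Bigr|\le2a\quad\Longrightarrow\quad\Bigl|\ln\frac{v(z)}{u_{n'}(z)}\Bigr|\le\frac{3a}2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $h=\ln(v/u_n)$ and $J=\lfloor a^{-1/3}\rfloor$. We will choose first a large $N$ and then a large integer $M\ge\max(n+N,2N^2J)$. Let $S_k=1$ if $h(\omega_k)\ge0$, and $S_k=-1$ otherwise. For $1\le l<J$ and $0\le k<N$, consider the block
\[
(lM_k,\ \omega_k,\ c_{l,k}),\qquad M_k=M+2Nk,\qquad c_{l,k}=-a\Bigl(1-\frac lJ\Bigr)S_k\,\overline{s_n(\omega_k)} .
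\]
In the lexicographic order of the pairs $(l,k)$, the numbers $lM_k$ increase by at least $2N$ at each step, and the first of them is at least $n+N$. So the blocks overlap neither each other nor the given string. We append all of them and fill the gaps with zeros, which do not change $L_j$. Let $n'$ be the new length, and let $X_{l,k}$ be the polynomial $X$ of the block with indices $l,k$.

Fix $l$ and add up \eqref{out} over $k<K$, where $K\le N$. We have $\sum_k|X_{l,k}|\le a$. Since $|c_{l,k}|$ does not depend on $k$, Lemma \ref{l2} shows that the terms with $H_{\omega_k}$ contribute $O(a^2)$. By \eqref{tail}, so do the error terms. Summing over $l$ and using \eqref{in} for an incomplete block, we get
\[
\|L_j-L_n\|_\infty\lesssim Ja,\qquad n\le j\le n'.
\]
This proves \eqref{small}. It also gives $|s_j-s_n|\lesssim Ja$, so the same summation yields
\[
L_{n'}-L_n=-s_n\sum_{l,k}X_{l,k}+O(J^2a^2).
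\]

For every continuous $f$,
\begin{equation}\label{appr}
\sum_{\omega\in\Omega_N}\chi(z\bar\omega)|f(z)-f(\omega)|\to0\quad\text{uniformly on $\T$ as }N\to\infty.
\end{equation}
Apply this to $f=s_n$, using $s_n(\bar\omega)=\overline{s_n(\omega)}$ in the real case. We obtain
\[
s_n\sum_{l,k}X_{l,k}=-a\sum_kS_k\chi_{\omega_k}\sum_l\Bigl(1-\frac lJ\Bigr)z^{lM_k}+o(1).
\]
Here and below, $o(1)$ tends to zero as $N\to\infty$, uniformly in $z$ and $M$. Since $\ln(v/u_{n'})=h+2\Re(L_{n'}-L_n)$, it follows that
\begin{equation}\label{new}
\ln\frac v{u_{n'}}=\sum_k\chi_{\omega_k}(h-aS_k)+a\sum_kS_k\chi_{\omega_k}F_J(z^{M_k})+O(a^{4/3})+o(1).
\end{equation}
Suppose that $|h(z)|\le2a$. Then
\[
|h(z)-aS_k|\le|h(z)-h(\omega_k)|+\bigl||h(\omega_k)|-a\bigr|\le2|h(z)-h(\omega_k)|+a .
\]
By \eqref{appr}, the first sum in \eqref{new} has modulus at most $a+o(1)$ at such a point (in the real case, we use that $h$ is even). Thus, if $a_*$ is small and $N$ is large,
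\[
\Bigl|\ln\frac{v(z)}{u_{n'}(z)}\Bigr|\le\frac{5a}4+aZ(z),\qquad Z(z)=\sum_k\chi_{\omega_k}(z)F_J(z^{M_k}).
\]
So \eqref{gain} holds outside the set $\{Z>1/4\}$.

It remains to choose $M$. For continuous $f$ and $g$, we have $\int f(z)g(z^M)\,dm\to\int f\,dm\int g\,dm$ as $M\to\infty$. Since $t\mapsto t^{3/4}$ is subadditive,
\[
\limsup_{M\to\infty}\int Z^{3/4}dm\le\sum_k\int\chi_{\omega_k}^{3/4}dm\int F_J^{3/4}dm\lesssim N\cdot N^{-1}\cdot J^{-1/4}.
\]
For large $M$, Chebyshev's inequality gives $m\{Z>1/4\}\lesssim J^{-1/4}\lesssim a^{1/12}$.
\end{proof}

We can now prove the first three theorems. The proofs of Theorems \ref{th1} and \ref{th2} apply to both cases. In the real case, all auxiliary sets and functions are taken to be symmetric.

\begin{proof}[Proof of Theorem \ref{th1}]
Take $w_0=0$ if no minorant is given. By Luzin's theorem, there is a closed set $G$ with $m(G)>1-\epsilon/2$ on which $w$ is continuous, positive, and at least $w_0$. Extend $w|_G$ to a positive continuous function on $\T$, and let $v$ be the maximum of this extension and $w_0$.

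Fix a small $a>0$. Start from the string of length $0$ with mass $\Lambda>\max v$, so that $u_0=\Lambda>v$. Lemma \ref{l3} with $\eta=a$ gives a length $n_1$ such that $u_j>v$ for $j\le n_1$, and $|\ln(v/u_{n_1})|<a$ outside a set of measure less than $a$.

Now apply Lemma \ref{l4} successively with $a_k=(3/4)^{k-1}a$, $k=1,2,\dots$, passing from a length $n_k$ to a length $n_{k+1}$. This defines an infinite sequence of parameters with $|\gamma_j|\le a$, and hence a measure $\sigma$. By \eqref{small} and the maximum principle, $L_j$ converges uniformly on $\overline\D$ to a function $L$, and
\begin{equation}\label{fin}
\|L_j-L_{n_1}\|_\infty\lesssim\sum_ka_k^{2/3}\lesssim a^{2/3},\qquad j\ge n_1.
\end{equation}
Therefore $u_j$ converges uniformly to the positive continuous function $W=e^{-2\Re L}$, and $d\sigma=W\,dm$ by \eqref{bs}. The function $e^L$ is outer and positive at the origin, so $\phi_j^*\to e^L=\Pi$ uniformly on $\overline\D$.

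By \eqref{gain} and induction, $|\ln(v/u_{n_k})|\le2a_k$ for all $k$ outside a set of measure at most $a+C\sum_ka_k^{1/12}\lesssim a^{1/12}$. Outside this set $W=v$, and so $m\{W\ne w\}<\epsilon$ if $a$ is small. Finally, \eqref{fin} and the choice of $n_1$ give $u_j\ge\exp(-Ca^{2/3})\,v$ on $\T$ for all $j\ge0$. Since $v\ge w_0$, this implies \eqref{b1} for small $a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
We first find a string of mass $\Lambda$ and length $n_0$ with $u_{n_0}>w$. If $\Lambda>\max w$, take $n_0=0$. In general, $w$ is a decreasing limit of continuous functions, so there is a continuous $v>w$ with $\int v\,dm<\Lambda$. Approximating $1/v$ from below and rescaling, we find a positive trigonometric polynomial $Q$ with $1/Q>w$ and $\int Q^{-1}dm=\Lambda$. For the Bernstein--Szeg\H{o} measure $Q^{-1}dm$, we have $u_{n_0}=1/Q$ with $n_0=\deg Q$ \cite[\S11.2]{sz}. We take its first $n_0$ parameters.

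The function $w/u_{n_0}$ is upper semicontinuous, so its maximum is less than $1$. Hence there are continuous functions $v_k$ with
\[
u_{n_0}>v_1\ge v_2\ge\dots,\qquad v_k>w,\qquad v_k\to w\ \text{ pointwise}.
\]
Choose $0<\eta_k<\min\bigl(2^{-k},1-\max(w/v_k)\bigr)$. At stage $k\ge1$ we have a string of length $n_{k-1}$ with $u_{n_{k-1}}>v_k$. We apply Lemma \ref{l3} with $v_k$ and $\eta_k$. Then we append zeros, which do not change $u_j$, until we reach a length $n_k$ with
\begin{equation}\label{atom}
\sum_{n_{k-1}<j\le n_k}\min_\T|\phi_j|^2\ge1.
\end{equation}
Let $\sigma$ be the resulting measure. For $n_{k-1}<j\le n_k$, we have $u_j>v_k$ and $|\gamma_{j-1}|<\eta_k$. Thus
\begin{equation}\label{strong}
w|\phi_j|^2<1-|\gamma_{j-1}|\quad\text{on }\T,\qquad j>n_0,
\end{equation}
and \eqref{b2} follows.

By \eqref{b2} and \eqref{bs}, we have $d\sigma\ge w\,dm$, so $\sigma'\ge w$ a.e. By the Borel--Cantelli lemma, $u_{n_k}\to w$ a.e. Fatou's lemma now gives
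\[
\int\frac{\sigma'}w\,dm\le\liminf_{k\to\infty}\int|\phi_{n_k}|^2\sigma'\,dm\le1 .
\]
Hence $\sigma'=w$ a.e. Finally, Bessel's inequality gives $\sigma(\{z\})\sum_{j\le n}|\phi_j(z)|^2\le1$ for every $n$, so $\sigma$ has no atoms by \eqref{atom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
Let $\sigma$ be symmetric, and let $\mu$ be its image under $e^{i\theta}\mapsto\cos\theta$. Then $\sigma'(e^{i\theta})=\pi|\sin\theta|\,\frac{d\mu}{dx}(\cos\theta)$. The orthonormal polynomials of $\mu$ are $P_0=\phi_0$ and \cite[Theorem 11.5]{sz}
\begin{equation}\label{map}
P_n(\cos\theta)=\Bigl(\frac2{1-\gamma_{2n-1}}\Bigr)^{1/2}\Re\bigl(e^{-in\theta}\phi_{2n}^*(e^{i\theta})\bigr),\qquad n\ge1 .
\end{equation}
We use the real case of the two preceding proofs with $w(e^{i\theta})=\pi|\sin\theta|\,p(\cos\theta)$.

For (a), take $w_0=\pi\delta|\sin\theta|$, with $\delta=0$ if no lower bound is given. Put $\tilde p(\cos\theta)=W(e^{i\theta})/(\pi|\sin\theta|)$. The set $\{\tilde p\ne p\}$ has length at most $\pi m\{W\ne w\}$. Since $\gamma_n\to0$ and $\phi_n^*\to e^L$ uniformly, \eqref{map} gives the asymptotics with $\vartheta(\theta)=-\Im L(e^{i\theta})$. The bound follows from \eqref{map}, \eqref{b1}, and $|\gamma_j|\le a$, once $\epsilon$ and $a$ in the proof of Theorem \ref{th1} are taken small enough.

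For (b), notice that $w$ is upper semicontinuous. By \eqref{strong} and \eqref{map}, we have $w(e^{i\theta})P_n^2(\cos\theta)<2$ whenever $2n>n_0$. If $\Lambda>\max w$, then $n_0=0$ and also $wP_0^2=w/\Lambda<1$. The choice $\Lambda=\int w\,dm+\epsilon$ gives the last statement.
\end{proof}

\section{Proof of Theorem \ref{th4}}

Put $c_\sigma=\sigma(\T)\prod_j(1-|\gamma_j|^2)=\lim_n\|\Phi_n\|^2_{L^2(\sigma)}$. We need the following Lemma, whose proof is also given in the Appendix.

\begin{lemma}\label{l5}
For $q\in(1,2)$, $R\ge1$, and $\eta>0$, there is a number $B(q,R,\eta)$ with the following property. If $\|\gamma\|_{\ell^q}\le R$ and $c_\sigma\ge1/R$, then there is a real trigonometric polynomial $Q$ such that
\[
\|Q\|_A\le B(q,R,\eta),\qquad m\{|1/\sigma'-Q|>\eta\}<\eta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th4}]
For every power of two $K$, the Rudin--Shapiro polynomial $U_K$ has degree $K-1$, has coefficients $\pm1$, and satisfies $\|U_K\|_\infty\le\sqrt{2K}$ \cite{rud}. We define
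\[
\frac1w=2+\sum_{k\ge1}b_kg_k,\qquad b_k=2^{-k^2},\qquad g_k(z)=\frac{\Re\bigl(z^kU_{K_k}(z^k)\bigr)}{\sqrt{2K_k}},
\]
where the numbers $K_k$ are chosen below. Since $|g_k|\le1$, the weight $w$ is positive and continuous. All Fourier coefficients of $g_k$ have modulus at most $K_k^{-1/2}$. The function $g_k^2$ has mean $1/4$ and its spectrum lies in $k\mathbb Z$, so
\begin{equation}\label{weak}
g_k^2\to1/4\quad\text{weakly in }L^2(m).
\end{equation}

Suppose that $K_1,\dots,K_{k-1}$ have been chosen. Put
\[
f_k=2+\sum_{l<k}b_lg_l,\qquad q_k=2-\frac1{k+1},\qquad B_k=\frac{B(q_k,k,b_k/k)+\|f_k\|_A}{b_k}.
\]
Choose a real algebraic polynomial $\psi_k$ that differs from $\max(-1,\min(t,1))$ by at most $1/k$ for $|t|\le B_k$. Since the Wiener norm is submultiplicative, there is $B_k'$ such that $\|\psi_k(f)\|_A\le B_k'$ whenever $\|f\|_A\le B_k$. We take $K_k\ge(kB_k')^2$.

Now suppose that $\sigma'=w$ on a set $E$ and that $\gamma\in\ell^q$ for some $q<2$. For large $k$, Lemma \ref{l5} applies with the parameters $(q_k,k,b_k/k)$ and gives a polynomial $Q_k$. Put
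\[
G_k=\psi_k\Bigl(\frac{Q_k-f_k}{b_k}\Bigr),\qquad\text{so that}\qquad |G_k|\le2,\quad\|G_k\|_A\le B_k' .
\]
On $E$ we have $1/\sigma'=f_k+b_kg_k+o(b_k)$ uniformly. Hence $G_k-g_k\to0$ in measure on $E$, and \eqref{weak} gives
\[
\int_EG_kg_k\,dm\to m(E)/4 .
\]
On the other hand, $|G_kg_k|\le2$, and all Fourier coefficients of $G_kg_k$ have modulus at most $B_k'K_k^{-1/2}\le1/k$. So $G_kg_k\to0$ weakly in $L^2(m)$, and $m(E)=0$.
\end{proof}

\section{Appendix: estimates for the Szeg\H{o} recurrence,\\ proofs of Lemma \ref{l1} and Lemma \ref{l5}}

\subsection{Setup}
On the circle, $\Phi_n=z^n\overline{\Phi_n^*}$. Therefore \eqref{rec} becomes
\begin{gather}
\Phi_{n+1}^*=\Phi_n^*-\gamma_nz^{n+1}\overline{\Phi_n^*},\label{lin}\\
L_{n+1}-L_n=\ln(1-\gamma_nz^{n+1}s_n)-\tfrac12\ln(1-|\gamma_n|^2).\label{log}
\end{gather}
The logarithm in \eqref{log} is the principal one, because $1-\gamma_nz\phi_n/\phi_n^*$ has positive real part in $\overline\D$ and equals $1$ at the origin.

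\subsection{The effect of one block}

\begin{proof}[Proof of Lemma \ref{l1}]
Fix $z\in\T$ and write $d=d_\omega(z)\le3N$. Put $x_j=\gamma_{\nu+j-1}z^{\nu+j}$ for $-N<j\le N$, and $x_j=0$ otherwise. Then
\[
\sum_j|x_j|\le a,\qquad|x_j|\le a/N,\qquad\sum_jx_j=X .
\]
The bound \eqref{in} follows at once from \eqref{log}. To cover both cases, we write
\[
x_j=x_j^++x_j^-,\qquad x_j^\pm=c_\pm z^\nu t_j\zeta_\pm^j,\qquad\zeta_+=z\bar\omega,\quad\zeta_-=z\omega .
\]
Here $(c_+,c_-)=(c,0)$ in the general case and $(c_+,c_-)=(c/2,\bar c/2)$ in the real case.\smallskip

{\it The tails of the linear sum.} Let $\zeta\in\T$ and $D=1+N|1-\zeta|$. By \eqref{geo},
\begin{equation}\label{H}
|H(\zeta)|\lesssim N/D,\qquad 0<\Re H(\zeta)=\frac{1-r^2}{|1-r\zeta|^2}\lesssim N/D^2 .
\end{equation}
We claim that, for every $j$,
\begin{equation}\label{abel}
\sum_{l>j}t_l\zeta^l=t_j\zeta^j\,\frac{H(\zeta)-1}2+O(D^{-2}).
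\end{equation}
If $D\le2$, both the sum and the main term are $O(1)$. If $D>2$, we use the identity
\[
(1-\zeta)\sum_{l>j}t_l\zeta^l=t_j\zeta^{j+1}+\sum_{l>j}(t_l-t_{l-1})\zeta^l .
\]
The last sum consists of at most two geometric sums with coefficients $\pm N^{-2}$, so it is $O(N^{-2}|1-\zeta|^{-1})$. It remains to recall that $t_j\le1/N$ and to notice that
\[
\Bigl|\frac\zeta{1-\zeta}-\frac{H(\zeta)-1}2\Bigr|=\frac{1-r}{|1-\zeta||1-r\zeta|}\lesssim\frac N{D^2}.
\]
This proves \eqref{abel}. For $R_j=\sum_{l>j}x_l$, we obtain
\begin{equation}\label{R}
R_j=\sum_\pm x_j^\pm\,\frac{H(\zeta_\pm)-1}2+O(ad^{-2}),\qquad|R_j|\lesssim a/d .
\end{equation}

{\it Iteration of the recurrence.} Put $Y_j=\Phi^*_{\nu+j-1}(z)$ for $-N<j\le N+1$, and $Y=Y_{-N+1}=\Phi^*_{\nu-N}(z)$. By \eqref{lin}, $Y_{j+1}=Y_j-x_j\overline{Y_j}$. So $|Y_j|\lesssim|Y|$ and $\sum_j|Y_{j+1}-Y_j|\lesssim a|Y|$. We sum by parts in
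\[
Y_k-Y=-\sum_{-N<j<k}(R_{j-1}-R_j)\overline{Y_j}
\]
and use \eqref{R} to get $|Y_k-Y|\lesssim a|Y|/d$. Substituting $\overline{Y_l}=\overline Y-\sum_{j<l}\bar x_jY_j$ into $Y_{N+1}=Y-\sum_lx_l\overline{Y_l}$, we find
\[
\frac{Y_{N+1}}Y=1-\frac{\overline Y}YX+\sum_jR_j\bar x_j\frac{Y_j}Y=1-s_{\nu-N}X+\sum_jR_j\bar x_j+O(a^3d^{-2}).
\]
The right hand side is $1+O(a/d)$. Also, $\sum_j|x_j|^4\le a^4N^{-3}\lesssim a^2d^{-2}$. If $a_0$ is small, taking logarithms and using \eqref{log} gives
\[
L_{\nu+N}-L_{\nu-N}=-s_{\nu-N}X+\sum_j\Bigl(R_j+\frac{x_j}2\Bigr)\bar x_j+O(a^2d^{-2}).
\]

{\it The quadratic term.} By \eqref{R},
\[
\sum_j\Bigl(R_j+\frac{x_j}2\Bigr)\bar x_j=\frac12\sum_\pm H(\zeta_\pm)\sum_jx_j^\pm\bar x_j+O(ad^{-2}\cdot a),
\]
and a direct computation gives
\[
\sum_jx_j^\pm\bar x_j=|c_\pm|^2\kappa+c_\pm\bar c_\mp\,\beta(\omega).
\]
The terms with $\kappa$ add up to $a^2\kappa H_\omega$. The terms with $\beta(\omega)$ occur only in the real case, and they are $O(a^2N\beta(\omega)/d)$ by \eqref{H}. This proves \eqref{out}. Finally, \eqref{mod} follows from \eqref{out}, since $|X|\lesssim ad^{-2}$ and, by \eqref{H}, $0<\kappa\Re H_\omega\lesssim d^{-2}$.
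\end{proof}

\subsection{Removing the small parameters}

Fix $q<q_1<\alpha<2$, depending only on $q$. For a sequence $x=\{x_n\}$ and an interval $I$ of integers, put
\[
[x]_I=\sup\Bigl(\sum_l\Bigl|\sum_{n\in I_l}x_n\Bigr|^\alpha\Bigr)^{1/\alpha},\qquad[x]=[x]_{[0,\infty)},
\]
where the supremum is over finite families of disjoint finite intervals $I_l\subset I$. The function $I\mapsto[x]_I^\alpha$ is superadditive. For $I=[k,l)$, we also put $\|y\|_I=|y_k|+[\{y_{n+1}-y_n\}]_I$, so that $|y_n|\le\|y\|_I$ for $k\le n\le l$. We use two known results.

The first is Young's inequality \cite{you}: since $\alpha<2$,
\[
\Bigl|\sum_{n\in I}x_n(y_n-y_k)\Bigr|\le C(\alpha)\,[x]_I\,[\{y_{n+1}-y_n\}]_I,\qquad I=[k,l).
\]
Applying it on subintervals and using superadditivity, we get
\begin{equation}\label{young}
[\{x_n\bar y_n\}]_I\le C_1[x]_I\|y\|_I,\qquad C_1=C_1(\alpha).
\end{equation}
The second is the variational Menshov--Paley--Zygmund inequality \cite[Proposition 3.1]{os}: since $1<q_1<2$ and $\alpha>q_1$, every sequence $\{\gamma_n\}\subset\D$ satisfies
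\begin{equation}\label{mpz}
\bigl\|\,[\{\gamma_nz^{n+1}\}]\,\bigr\|_{L^{q_1/(q_1-1)}(m)}\le C(q_1,\alpha)\|\gamma\|_{\ell^{q_1}} .
\end{equation}

\begin{proof}[Proof of Lemma \ref{l5}]
We begin with a discrete version of a stability estimate of Lyons \cite{ly}. Let
\[
Y_{n+1}=Y_n-x_n\overline{Y_n},\qquad Y'_{n+1}=Y'_n-x'_n\overline{Y'_n},\qquad Y_0=Y_0'=1,
\]
and suppose that $[x],[x']\le V$ and $[x-x']\le\tau$. We claim that, for all $n$,
\begin{equation}\label{stab}
|Y_n|+|Y_n'|\le C(\alpha,V),\qquad|Y_n-Y_n'|\le C(\alpha,V)\,\tau .
\end{equation}
Call an interval $I$ small if $[x]_I,[x']_I\le1/(2C_1)$. Partition $[0,n)$ from left to right, taking alternately a maximal small interval (possibly empty) and a single index. By superadditivity, there are at most $2(2C_1V)^\alpha+1$ such pairs. The difference $Z=Y-Y'$ satisfies
\[
Z_{j+1}-Z_j=-x_j'\overline{Z_j}-(x_j-x_j')\overline{Y_j}.
\]
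On a small interval $I=[k,l)$, inequality \eqref{young} gives
\[
\|Y\|_I\le|Y_k|+\tfrac12\|Y\|_I,\qquad\|Z\|_I\le|Z_k|+\tfrac12\|Z\|_I+C_1\tau\|Y\|_I .
\]
Hence $|Y_l|\le2|Y_k|$ and $|Z_l|\le2|Z_k|+4C_1\tau|Y_k|$. At a single index, $|Y_{k+1}|\le(1+V)|Y_k|$ and $|Z_{k+1}|\le(1+V)|Z_k|+\tau|Y_k|$. The sequence $Y'$ obeys the same bounds as $Y$. Iterating over the partition, we get \eqref{stab}.

Now fix $\lambda>0$. Let $\gamma_n'=\gamma_n$ if $|\gamma_n|>\lambda$, and $\gamma'_n=0$ otherwise. Then $\gamma'$ has finite support and
\[
\|\gamma'\|_{\ell^1}\le R^q\lambda^{1-q},\qquad\|\gamma-\gamma'\|_{\ell^{q_1}}^{q_1}\le R^q\lambda^{q_1-q},\qquad\|\gamma'\|_{\ell^{q_1}}\le\|\gamma\|_{\ell^{q_1}}\le R .
\]
Take $x_n=\gamma_nz^{n+1}$ and $x_n'=\gamma_n'z^{n+1}$. By \eqref{lin}, $Y_n=\Phi_n^*(z)$. For large $n$, $Y_n'$ is a fixed polynomial $Y'_\infty$, and
\[
\|Y_\infty'\|_A\le\prod_n(1+|\gamma_n'|)\le\exp(R^q\lambda^{1-q}).
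\]
By \eqref{mpz} and Chebyshev's inequality, there is $V=V(q,R,\eta)$ such that $[x],[x']\le V$ outside a set of measure less than $\eta/2$. Put $\tau=\eta/(RC(\alpha,V)^2)$. In the same way, if $\lambda=\lambda(q,R,\eta)$ is small, then $[x-x']\le\tau$ outside a set of measure less than $\eta/2$. Off these two sets, \eqref{stab} gives
\[
\bigl||\Phi_n^*|^2-|Y_n'|^2\bigr|\le\eta/R\qquad\text{for all }n.
\]
Since $\gamma\in\ell^2$, we have $\phi_n^*/\Pi\to1$ in $L^2(m)$, so $|\Phi_n^*|^2\to c_\sigma/\sigma'$ a.e.\ along a subsequence. Therefore $Q=|Y_\infty'|^2/c_\sigma$ has the required properties, with $B(q,R,\eta)=R\exp(2R^q\lambda^{1-q})$.
\end{proof}

\end{document}
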